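\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,paralist,url}

\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\hZ}{\widehat{\Z}}
\newcommand{\ddelta}{\boldsymbol{\delta}}
\newcommand{\dl}{\underline{d}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
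\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Davenport--Erd\H{o}s theorem for one-dimensional sieves\\ and applications to $\cB$-free dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Davenport and Erd\H{o}s, every set of multiples has a logarithmic density. Erd\H{o}s asked whether this remains true when the classes $0 \bmod q$ are replaced by arbitrary residue classes, a class modulo $q$ being applied only to integers $n\geqslant q$. We prove two positive results:
\begin{compactenum}[-]
\item The logarithmic density exists for every sieve of dimension one, uniformly under translations. This covers all families of pairwise intersecting classes, and divisibility of the values of an irreducible polynomial by elements of an arbitrary set.
\item For arbitrary classes with distinct moduli even the natural density exists, provided a class modulo $q$ is applied only to $n\geqslant q^{C\log\log q}$.
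\end{compactenum}
It follows that in any $\cB$-free system the delayed coding of \emph{every} point of the odometer is logarithmically generic for the Mirsky measure. In its full generality Erd\H{o}s' question remains open.
\end{abstract}
\blfootnote{\emph{MSC 2020 classification:} 11B05, 11N35, 11B25, 37A44.}
\blfootnote{\emph{Keywords:} Sets of multiples, logarithmic density, linear sieve, $\cB$-free dynamics, tautness.}

\section{Introduction and results}\label{sec:introduction}

Let $\cB\subseteq\N$, let $\cM_\cB:=\bigcup_{b\in\cB}b\Z$ be its set of multiples, and let $\cF_\cB:=\Z\setminus\cM_\cB$. We write $d$, $\dl$ and $\ddelta$ for natural, lower and logarithmic density. Besicovitch \cite{Bes} showed that $d(\cM_\cB)$ need not exist, while Davenport and Erd\H{o}s \cite{DE1,DE2} proved that always
\begin{equation}\label{eq:DE}
\ddelta(\cM_\cB)=\dl(\cM_\cB)=\lim_{K\to\infty}d(\cM_{\cB\cap[1,K]}).
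\end{equation}
Much of the theory of sets of multiples \cite{Hall} and of $\cB$-free dynamics \cite{DKKL,KKL,Keller} rests on this identity: it is behind the notion of tautness, and it ties the $\cB$-free integers to their Mirsky measure. Its proofs exploit that $\cM_\cB$ is stable under multiplication. In this paper we prove \eqref{eq:DE} for a large class of sets which have no such symmetry.

\subsection{One-dimensional sieves}

We use the following notions.
\begin{itemize}
\item $\hZ$ is the group of profinite integers, and $m$ is its normalised Haar measure.
\item A \emph{sieve} is a set $\cS$ of pairs $(a,q)$ with $q\in\N$ and $a\in\Z/q\Z$. It is a \emph{one-class sieve} if no modulus $q$ occurs twice. We put $\cS_K:=\{(a,q)\in\cS:q\leqslant K\}$.
\item $U_\cS:=\bigcup_{(a,q)\in\cS}(a+q\hZ)$. Thus $m(U_\cS)$ is the limit of the densities of the finite unions of classes from $\cS_K$, as on the right hand side of \eqref{eq:DE}.
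\item For $g\in\hZ$ let
\begin{equation*}
\cM_\cS(g):=\{n\in\N:\ g+n\equiv a \bmod q\ \text{ for some }(a,q)\in\cS\text{ with }q\leqslant n\},
\end{equation*}
and let $\cM_\cS:=\cM_\cS(0)$.
\end{itemize}
The \emph{delay} $q\leqslant n$ is automatic for sets of multiples. In general it is needed: the classes $n \bmod 4^n$ cover $\N$, although their union has measure at most $1/3$.

Erd\H{o}s asked whether $\ddelta(\cM_\cS)$ always exists, both for general sieves \cite{Er61} and for one-class sieves \cite{Er95}. These are Problems 486 and 25 in \cite{Bloom}. Apart from \eqref{eq:DE}, the positive results known to us concern pairwise coprime moduli, where the question is elementary, and sieves with $\sum_{(a,q)\in\cS}1/q<\infty$, see \cite[Thm.~3.25]{Araujo}. A counterexample with many classes per modulus has been announced by Wang \cite{Wang}, so some hypothesis is to be expected in the general case.

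Our hypothesis is that of the linear sieve. For a prime power $P$ let
\begin{equation*}
\Omega(P):=\{a\bmod P:\ (a,q)\in\cS,\ P\mid q\}\quad\text{and}\quad\rho(P):=\card\Omega(P).
\end{equation*}
We call $\cS$ \emph{one-dimensional} if there is $\kappa\in\N$ such that $\rho(P)\leqslant\kappa$ for all $P$ and
\begin{equation}\label{eq:dim}
\sum_{z<p\leqslant z'}\frac{\rho(p)}{p}\leqslant\log\frac{\log z'}{\log z}+\kappa\qquad(2\leqslant z\leqslant z').
\end{equation}
Here and below $p$ denotes a prime. Note that nothing is assumed about the set of moduli.

\begin{theorem}\label{theo:main}
Let $\cS$ be a union of finitely many one-dimensional sieves. Then
\begin{equation}\label{eq:tail}
\lim_{K\to\infty}\ \limsup_{X\to\infty}\ \sup_{g\in\hZ}\ \frac{1}{\log X}\sum_{\substack{n\leqslant X\\ n\in\cM_\cS(g)\setminus\cM_{\cS_K}(g)}}\frac1n=0 .
\end{equation}
Consequently $\ddelta(\cM_\cS(g))=\dl(\cM_\cS(g))=m(U_\cS)$ for every $g\in\hZ$, and the logarithmic averages converge uniformly in $g$.
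\end{theorem}

\begin{corollary}\label{coro:erdos}
Suppose that the classes of $\cS$ can be coloured with finitely many colours so that any two classes of the same colour intersect. Then $\cM_\cS$ has logarithmic density $m(U_\cS)$.
\end{corollary}
\begin{proof}
For a family of pairwise intersecting classes $\rho(P)\leqslant1$, and \eqref{eq:dim} follows from Mertens' theorem.
\end{proof}

The case of one colour already contains both \eqref{eq:DE} and the pairwise coprime case.

\begin{corollary}\label{coro:poly}
Let $F\in\Z[t]$ be non-constant and irreducible, and let $\cB\subseteq\N$ be arbitrary. Then
\begin{equation*}
\{n\in\N:\ b\mid F(n)\text{ for some }b\in\cB\text{ with }b\leqslant n\}
\end{equation*}
has a logarithmic density, equal to $\lim_{K\to\infty}d(\{n\in\N:F(n)\in\cM_{\cB\cap[1,K]}\})$.
\end{corollary}
\begin{proof}
Let $\cS$ consist of all roots of $F$ modulo elements of $\cB$. The number $\rho_F(P)$ of roots of $F$ modulo a prime power $P$ is bounded \cite{Nagell}, and $\sum_{p\leqslant z}\rho_F(p)/p=\log\log z+O(1)$ by the prime ideal theorem. As $\rho\leqslant\rho_F$, the sieve $\cS$ is one-dimensional.
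\end{proof}

\subsection{Arbitrary residue classes}

Without any hypothesis on the residues we can still answer the one-class question, at the price of a longer delay. The underlying statement is a fundamental lemma for sieves with arbitrary composite moduli.

\begin{theorem}\label{theo:arbitrary}
There is an absolute constant $C$ with the following property. Let $y\geqslant16$, and let $\cS$ be a one-class sieve all of whose moduli are at most $y$. Then, among any $N\geqslant y^{C\log\log y}$ consecutive integers, the proportion of those in $U_\cS$ is $m(U_\cS)+O(1/\log y)$.
\end{theorem}

\begin{corollary}\label{coro:arbitrary}
Let $D(q):=q^{C\log\log\max(q,16)}$. For every one-class sieve $\cS$ the set
\begin{equation*}
\{n\in\N:\ n\equiv a\bmod q\ \text{ for some }(a,q)\in\cS\text{ with }D(q)\leqslant n\}
\end{equation*}
has natural density $m(U_\cS)$.
\end{corollary}
\begin{proof}
The finite subsieves show that the lower density is at least $m(U_\cS)$. For the upper density apply Theorem~\ref{theo:arbitrary} to $\cS_y$ and $[1,N]$, where $D(y)=N$.
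\end{proof}

Besicovitch's example shows that neither Theorem~\ref{theo:main} nor this corollary can give a natural density with the delay $q\leqslant n$.

\subsection{Consequences for the dynamics of $\cB$-free systems}

For $\cB\subseteq\N$ define $\varphi:\hZ\to\{0,1\}^\Z$ by letting $\varphi(g)(n)=1$ if and only if no $b\in\cB$ divides $g+n$. Then $\eta:=\varphi(0)$ is the indicator function of $\cF_\cB$. Let $X_\eta$ be its orbit closure under the shift $\sigma$, and let $\nu_\eta:=m\circ\varphi^{-1}$ be the Mirsky measure. A primitive set $\cB$ is \emph{taut} if the removal of any one element decreases $\ddelta(\cM_\cB)$. The following is known.
\begin{compactenum}[(A)]
\item The point $\eta$ is logarithmically generic for $\nu_\eta$. This is a consequence of \eqref{eq:DE}, compare \cite{DKKL}.
\item By the ergodic theorem, $\varphi(g)$ is generic for $\nu_\eta$ for $m$-almost every $g$. There can be exceptional points: if $\cB$ contains an infinite pairwise coprime set, then $\varphi(g)\equiv0$ for some $g$.
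\item If $\cB$ is taut, then $\supp(\nu_\eta)=X_\eta$ \cite[Thm.~2]{Keller}.
\end{compactenum}
The delay removes all exceptional points. Define the \emph{delayed coding} $\eta_g\in\{0,1\}^\Z$ by letting $\eta_g(n)=1$ if and only if no $b\in\cB$ with $b\leqslant|n|$ divides $g+n$. Observe that $\eta_0(n)=\eta(n)$ for $n\neq0$.

\begin{theorem}\label{theo:dynamics}
For every $\cB\subseteq\N$,
\begin{equation*}
\frac{1}{\log X}\sum_{n\leqslant X}\frac1n\,\delta_{\sigma^n\eta_g}\longrightarrow\nu_\eta\quad\text{weakly as }X\to\infty,\text{ uniformly in }g\in\hZ.
\end{equation*}
If $\cB$ is taut, then for each $g\in\hZ$ the blocks which occur in $\eta_g$ with positive logarithmic frequency are exactly the blocks of $X_\eta$.
\end{theorem}

\begin{remark}
\begin{compactenum}[a)]
\item The proof of Theorem~\ref{theo:main} has two ingredients. The first is an upper bound sieve, organised as in the work of Erd\H{o}s \cite{Er52} and Shiu \cite{Shiu} on sums of multiplicative functions. It compares integers with Haar measure, but it loses a factor $\log\log X$, because $n/q$ can have any order of magnitude. The second removes this loss: we adjoin two random congruences, which usually makes a large prime factor of $q$ dispensable. This is a form of sprinkling, as in percolation theory. The way in which failures are counted is related to the encoding arguments for thresholds in \cite{FKNP}.
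\item Theorem~\ref{theo:arbitrary} adapts the sandwiching argument of Bazzi \cite{Bazzi} and Razborov \cite{Razborov} for DNF formulas. The additional point is that the error has to be controlled by $\sum1/q$ and not by the number of classes.
\item We do not settle Erd\H{o}s' one-class question. By Corollary~\ref{coro:arbitrary}, only moduli $q$ with $q\leqslant n<D(q)$ can cause a failure. For these our method stops at dimension one, since in higher dimension the loss in Lemma~\ref{lemma:sieve} is exponential in $h$.
\end{compactenum}
\end{remark}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

We first work in a finite setting. Fix $\kappa\in\N$, a number $y\geqslant8\kappa^2$, an integer $L\geqslant y$ all of whose prime factors are at most $y$, and a residue class $r \bmod L$. Let $X$ be so large that
\begin{equation}\label{eq:jstar}
j_*:=\lfloor\log\log X-\log\log L\rfloor\geqslant L^{10}.
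\end{equation}
For $y<p\leqslant X$ let sets $\Omega(p)\subseteq\Z/p\Z$ be given whose cardinalities $\rho(p)\leqslant\kappa$ satisfy \eqref{eq:dim}, with $\rho(p):=0$ for all other primes. Implied constants in this section depend only on $\kappa$.
\begin{itemize}
\item $\cV:=\{(p,a):y<p\leqslant X,\ a\in\Omega(p)\}$ is the set of \emph{points}. A set $S\subseteq\cV$ is \emph{simple} if its points have distinct primes, and then $N(S)$ denotes the product of these primes.
\item For $g\in\hZ$, in particular for $g\in\Z$, let $x(g):=\{(p,a)\in\cV:g\equiv a\bmod p\}$. This is a simple set. Let $\pi$ be the distribution of $x(g)$ under $m$.
\item For $v=(p,a)$ let $\theta_v:=1/(p-\rho(p))$, so that $\theta_v\leqslant2/p\leqslant 1$. Let $\mu$ be the product probability measure on the subsets of $\cV$ for which $\mu(S)$ is proportional to $\prod_{v\in S}\theta_v$.
\item A family $\cU$ of subsets of $\cV$ is an \emph{up-set} if it is closed under taking supersets.
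\item $\mathcal N:=\{1\leqslant n\leqslant X:n\equiv r\bmod L\}$, and $\ell(A):=\frac{L}{\log X}\sum_{n\in A}\frac1n$ for $A\subseteq\mathcal N$.
\end{itemize}
For simple $S$,
\begin{equation}\label{eq:pi}
\pi(S)=\frac{1}{N(S)}\prod_{p\,\nmid\,N(S)}\Big(1-\frac{\rho(p)}{p}\Big)=\prod_{v\in S}\theta_v\cdot\prod_p\Big(1-\frac{\rho(p)}{p}\Big).
\end{equation}
Hence $\pi$ is $\mu$ conditioned on the simple sets. The non-simple sets have $\mu$-measure at most $\sum_{p>y}(2\kappa/p)^2\leqslant4\kappa^2/y\leqslant1/2$. Therefore
\begin{equation}\label{eq:compare}
\pi(S)\leqslant2\mu(S)\quad\text{and}\quad\mu(\cU)\leqslant\pi(\cU)+4\kappa^2/y
\end{equation}
for every set $S$ and every family $\cU$. Finally let
\begin{equation*}
E(\cU):=\{n\in\mathcal N:\text{ there is }S\in\cU\text{ with }S\subseteq x(n)\text{ and }N(S)\leqslant n\}.
\end{equation*}

\begin{proposition}\label{prop:weak}
Every non-empty up-set $\cU$ satisfies
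\begin{equation*}
\ell(E(\cU))\ll\mu(\cU)\log^2\frac{2}{\mu(\cU)}\ll\mu(\cU)^{1/2}.
\end{equation*}
\end{proposition}

The proof is an induction on the room which is left between $N(S)$ and $n$. For integers $h\geqslant0$ put
\begin{equation*}
z_h:=X^{e^{-h}},\qquad\cV_h:=\{(p,a)\in\cV:p>z_h\},\qquad I_h:=\sum_{v\in\cV_h}\theta_v,\qquad I_\infty:=\sum_{v\in\cV}\theta_v,
\end{equation*}
and define $E_h(\cU)$ like $E(\cU)$, but with the condition $N(S)\lfloor z_h\rfloor\leqslant n$. The sets $E_h(\cU)$ increase with $h$, and they equal $E(\cU)$ as soon as $z_h<2$. We have $I_0=0$, and $j_*$ is the largest $j$ with $z_j\geqslant L$. Condition \eqref{eq:dim} gives
\begin{equation}\label{eq:I}
I_j\leqslant I_h+j-h+O(1)\quad(j\geqslant h),\qquad
I_\infty\leqslant I_h+\log\log X-h+O(1)\quad(\text{if }z_h\geqslant2).
\end{equation}
Moreover $(1-\rho(p)/p)^{-1}=1+\rho(p)/(p-\rho(p))$, so that
\begin{equation}\label{eq:product}
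\prod_{p>z_h}\Big(1-\frac{\rho(p)}{p}\Big)^{-1}\leqslant e^{I_h}\quad\text{and}\quad\prod_{p}\Big(1-\frac{\rho(p)}{p}\Big)^{-1}\leqslant e^{I_\infty}.
\end{equation}

We use Brun's sieve in the following form \cite[Thm.~2.2]{HR}. Suppose that from $M\geqslant2$ consecutive integers one removes $\rho(p)\leqslant\min(\kappa,p/2)$ classes modulo $p$, for each $p$ in a set of primes not exceeding $M$. Then $\ll M\prod_p(1-\rho(p)/p)$ integers remain, the product being taken over that set.

\begin{lemma}\label{lemma:sieve}
Let $\cU$ be an up-set and $h\geqslant2$. There are a set $R\subseteq E_{2h}(\cU)$ with $\ell(R)\ll e^{-2h}$ and a map $T:E_{2h}(\cU)\setminus R\to\cU$ with $T(n)\subseteq x(n)$ and $N(T(n))\leqslant n$ such that, for all $S\subseteq\cV$,
\begin{compactenum}[(i)]
\item $\ell(T^{-1}(S))\ll h\,\mu(S)$,
\item $\ell\big(T^{-1}(S)\setminus E_h(\cU)\big)\ll h\,e^{I_h-h}\mu(S)$.
\end{compactenum}
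\end{lemma}
\begin{proof}
For $n\in E_{2h}(\cU)$ choose $S_n\in\cU$ with $S_n\subseteq x(n)$ and $N(S_n)\lfloor z_{2h}\rfloor\leqslant n$. For real $z\geqslant1$ let
\begin{equation*}
S_n(z):=S_n\cup\{(p,a)\in x(n):p<z\}.
\end{equation*}
The function $z\mapsto N(S_n(z))z^2$ is increasing and left continuous, and its value at $1$ is at most $n$. Let $\zeta(n)$ be the largest $z$ at which its value is at most $n$, and put $T(n):=S_n(\zeta(n))\in\cU$. At $\zeta(n)$ the function jumps by a factor of at most $\zeta(n)$, so that
\begin{equation}\label{eq:zeta}
N(T(n))\,\zeta(n)^2\leqslant n\leqslant N(T(n))\,\zeta(n)^3.
\end{equation}
For $0\leqslant j<j_*$ we say that $n$ lies in \emph{layer} $j$ if $z_{j+1}<\zeta(n)\leqslant z_j$. The remaining $n$, those with $\zeta(n)\leqslant z_{j_*}$, form the \emph{last layer}.

Fix a simple set $S$, write $N=N(S)$, and consider the $n$ in layer $j<j_*$ with $T(n)=S$. They lie in one class modulo $LN$ and satisfy $Nz_{j+1}^2<n\leqslant Nz_j^3$. They also avoid $\Omega(p)$ for all $p\leqslant z_{j+1}$ not dividing $N$. Cover their range by $\ll\log z_j=e^{-j}\log X$ intervals $(Y,2Y]$ with $Y\geqslant Nz_{j+1}^2$. In such an interval the class modulo $LN$ has at most $\lceil Y/(LN)\rceil$ terms, and $Y/(LN)\geqslant z_{j+1}$ because $z_{j+1}\geqslant L$. By Brun's sieve and \eqref{eq:pi}, \eqref{eq:compare} and \eqref{eq:product}, these $n$ have $\ell$-measure
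\begin{equation}\label{eq:layer}
\ll\frac{e^{-j}}{N}\prod_{p\leqslant z_{j+1},\ p\,\nmid\,N}\Big(1-\frac{\rho(p)}{p}\Big)\ll e^{I_{j+1}-j}\mu(S).
\end{equation}
The $n$ in the last layer with $T(n)=S$ lie in one class modulo $N$. They satisfy $N\leqslant n<NL^9$, since $z_{j_*}<L^e$. By \eqref{eq:jstar} their $\ell$-measure is at most
\begin{equation}\label{eq:last}
\frac{L^{10}}{N\log X}\ll j_*\,\frac{e^{I_\infty}}{\log X}\,\mu(S).
\end{equation}

If $4h>j_*$, put $R:=\emptyset$. Otherwise put $R:=\{n\in E_{2h}(\cU):\zeta(n)\leqslant z_{4h}\}$. In both cases at most $4h$ layers $j<j_*$ occur outside $R$, and the last layer occurs only if $j_*<4h$. So (i) follows from \eqref{eq:layer}, \eqref{eq:last} and the case $h=0$ of \eqref{eq:I}.

If $n\in E_{2h}(\cU)\setminus E_h(\cU)$, then $z_h\geqslant2$ and $\zeta(n)^2\leqslant n/N(S_n)<z_h$. Thus $n$ lies in a layer $j\geqslant h$ or in the last layer, and (ii) follows from the same three estimates.

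It remains to bound $\ell(R)$ when $4h\leqslant j_*$. For $n\in R$, \eqref{eq:zeta} and the choice of $S_n$ give
\begin{equation*}
\sum_{(p,a)\in x(n),\ p\leqslant z_{4h}}\log p\ \geqslant\ \log\lfloor z_{2h}\rfloor-3\log z_{4h}\ \geqslant\ \tfrac12\log z_{2h}.
\end{equation*}
Each $n\in R$ satisfies $n\geqslant z_{4h}^2\geqslant pL$ for all $p\leqslant z_{4h}$. Hence the $n\in R$ in a given class modulo such a prime $p>y$ have $\ell$-measure at most $2/p$. Summing over $n$ yields
\begin{equation*}
\ell(R)\log z_{2h}\ll\sum_{p\leqslant z_{4h}}\frac{\log p}{p}\ll\log z_{4h}=e^{-2h}\log z_{2h}.\qedhere
\end{equation*}
\end{proof}

The next lemma concerns the product measure $\mu$ only. It says that two random points enlarge an up-set very little, and that they nevertheless make some point of a typical member dispensable.

\begin{lemma}\label{lemma:sprinkle}
Let $\cU$ be an up-set, and suppose that $I:=I_h\geqslant1$. Let $v_1,v_2$ be independent random points of $\cV_h$, each equal to $v$ with probability $\theta_v/I$. Consider the random families
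\begin{align*}
\cU'&:=\{S\subseteq\cV:S\cup\{v_1,v_2\}\in\cU\},\\
\mathcal R&:=\{S\in\cU:S\setminus\{u\}\notin\cU'\text{ for all }u\in S\cap\cV_h\}.
\end{align*}
Then $\cU'$ is an up-set, and with an absolute constant $c>0$,
\begin{compactenum}[(i)]
\item $\E\,\mu(\cU')\leqslant(1+3I^{-1/4})\,\mu(\cU)+O(e^{-c\sqrt I})$,
\item $\E\,\mu(\mathcal R)\leqslant2I^{-2}\mu(\cU)$.
\end{compactenum}
\end{lemma}
\begin{proof}
Let $S$ have distribution $\mu$ and be independent of $v_1,v_2$. We use repeatedly that $\mu(W)=\theta_u\,\mu(W\setminus\{u\})$ for $u\in W\subseteq\cV$.

(i)\; Put $\Xi(W):=\sum_{u\in W\cap\cV_h}(1+\theta_u)$. The probability that $S\cup\{v_1\}=W$ is
\begin{equation*}
\sum_{u\in W\cap\cV_h}\frac{\theta_u}{I}\big(\mu(W\setminus\{u\})+\mu(W)\big)=\frac{\Xi(W)}{I}\,\mu(W).
\end{equation*}
As $\Xi$ is increasing, the same computation shows that $S\cup\{v_1,v_2\}=W$ has probability at most $(\Xi(W)/I)^2\mu(W)$. Hence $\E\,\mu(\cU')\leqslant\int_\cU(\Xi/I)^2\,d\mu$. Under $\mu$, the function $\Xi$ is a sum of independent variables with values in $[0,2]$, and its mean is $I$. By Chernoff's inequality, the set where $\Xi/I>1+I^{-1/4}$ contributes $O(e^{-c\sqrt I})$ to the integral. Outside that set the integrand is at most $1+3I^{-1/4}$.

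(ii)\; Suppose that $S\in\mathcal R$, and let $W:=S\cup\{v_1,v_2\}\in\cU$. Then $v_i\notin S$, since otherwise $S\setminus\{v_i\}\in\cU'$. Also $W\setminus\{v_i\}\in\cU$, because this set contains $S$. On the other hand $W\setminus\{u\}\notin\cU$ for all $u\in S\cap\cV_h$. Therefore
\begin{equation*}
\{v_1,v_2\}=\{u\in W\cap\cV_h:W\setminus\{u\}\in\cU\}.
\end{equation*}
So $W$ determines $\{v_1,v_2\}$ and $S$, and at most two triples $(S,v_1,v_2)$ with $S\in\mathcal R$ lead to a given $W\in\cU$. Each of them has probability $\mu(S)\theta_{v_1}\theta_{v_2}/I^2\leqslant\mu(W)/I^2$. Now sum over $W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Let $h\geqslant2$, and suppose that $\alpha\geqslant1$ and $\beta\geqslant0$ are such that
\begin{equation}\label{eq:induction}
\ell(E_h(\cU))\leqslant\alpha\,\mu(\cU)+\beta\quad\text{for \emph{all} up-sets }\cU.
\end{equation}
We claim that \eqref{eq:induction} then holds for $2h$, with constants
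\begin{equation}\label{eq:step}
\alpha'=\alpha\big(1+O(h^{-1/4})\big)\quad\text{and}\quad\beta'=\beta+O\big(\alpha e^{-c'\sqrt h}\big),
\end{equation}
where $c'>0$ is absolute. Fix an up-set $\cU$, and take $R$ and $T$ from Lemma~\ref{lemma:sieve}.

If $I_h<h/2$, then Lemma~\ref{lemma:sieve}(ii) gives
\begin{equation*}
\ell\big(E_{2h}(\cU)\setminus E_h(\cU)\big)\ll he^{-h/2}\mu(\cU)+e^{-2h},
\end{equation*}
and the claim follows.

If $I_h\geqslant h/2$, take $\cU'$ and $\mathcal R$ from Lemma~\ref{lemma:sprinkle}. Let $n\in E_{2h}(\cU)\setminus R$ with $T(n)\notin\mathcal R$. Then $T(n)\setminus\{u\}\in\cU'$ for some $u\in T(n)\cap\cV_h$. The prime of $u$ exceeds $z_h$, so that $N(T(n)\setminus\{u\})\,z_h\leqslant n$ and $n\in E_h(\cU')$. We have shown that, for each outcome of $v_1,v_2$,
\begin{equation*}
E_{2h}(\cU)\subseteq R\cup T^{-1}(\mathcal R)\cup E_h(\cU').
\end{equation*}
Apply Lemma~\ref{lemma:sieve}(i) to the second set and \eqref{eq:induction} to the third, and take expectations:
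\begin{equation*}
\ell(E_{2h}(\cU))\leqslant O(e^{-2h})+O(h)\,\E\,\mu(\mathcal R)+\alpha\,\E\,\mu(\cU')+\beta.
\end{equation*}
By Lemma~\ref{lemma:sprinkle} the second term is $O(\mu(\cU)/h)$, and the claim follows again.

Now fix any integer $h_0\geqslant2$. By Lemma~\ref{lemma:sieve}(i), \eqref{eq:induction} holds for $h=h_0$ with $\alpha\ll h_0$ and $\beta\ll e^{-2h_0}$. Iterate \eqref{eq:step} along $h=2^kh_0$ until $z_h<2$. The product of the factors $1+O(h^{-1/4})$ is bounded, and $\sum_ke^{-c'\sqrt{2^kh_0}}\ll e^{-c'\sqrt{h_0}}$. Hence
\begin{equation*}
\ell(E(\cU))\ll h_0\big(\mu(\cU)+e^{-c'\sqrt{h_0}}\big).
\end{equation*}
The choice $h_0=2+\lceil c'^{-2}\log^2(2/\mu(\cU))\rceil$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Assertion \eqref{eq:tail} is preserved under finite unions of sieves, so let $\cS$ be one-dimensional with constant $\kappa$. Let $y\geqslant8\kappa^2$ be an integer and $L:=\prod_{p\leqslant y}p^y$. Write $U:=U_\cS$, and let $U_y$ be the union of those classes of $\cS$ whose moduli divide $L$. Then $m(U\setminus U_y)\to0$ as $y\to\infty$. We show that, for all $X$ satisfying \eqref{eq:jstar},
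\begin{equation}\label{eq:relative}
\frac{1}{\log X}\sum_{n\leqslant X,\ n\in\cM_\cS\setminus U_y}\frac1n\ \ll\ \Big(m(U\setminus U_y)+\frac1y\Big)^{1/2}.
\end{equation}

Call a prime power \emph{large} if it is $p^{y+1}$ with $p\leqslant y$ or $p^2$ with $p>y$. Suppose that $n\geqslant q$ lies in a class of $\cS$ whose modulus $q$ is divisible by a large prime power $P$. Then $n\geqslant P$ and $n\bmod P\in\Omega(P)$. All such $n$ contribute $\ll\sum_{P\text{ large}}\kappa/P\ll1/y$ to the left hand side of \eqref{eq:relative}.

Every other modulus $q\leqslant X$ is of the form $q_0q_1$, where $q_0\mid L$ and $q_1$ is a product of distinct primes from $(y,X]$. For a class $r\bmod L$ outside $U_y$, let $\cU_r$ be the up-set generated by the sets
\begin{equation*}
\{(p,a\bmod p):p\mid q_1\},
\end{equation*}
where $(a,q_0q_1)$ runs through those classes of $\cS$ of this form for which $a\equiv r\bmod q_0$. Each $n\equiv r\bmod L$ which remains to be counted belongs to $E(\cU_r)$.

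Conversely, if $g\equiv r\bmod L$ and $x(g)\in\cU_r$, then $g\in U\setminus U_y$. Since $x(g)$ is independent of $g\bmod L$, it follows that $\frac1L\sum_r\pi(\cU_r)\leqslant m(U\setminus U_y)$. By Proposition~\ref{prop:weak} and \eqref{eq:compare}, the remaining $n$ contribute
\begin{equation*}
\leqslant\frac1L\sum_r\ell(E(\cU_r))\ll\frac1L\sum_r\Big(\pi(\cU_r)+\frac1y\Big)^{1/2}\leqslant\Big(m(U\setminus U_y)+\frac1y\Big)^{1/2}.
\end{equation*}
This proves \eqref{eq:relative}.

Translating all classes by $-g$ changes neither $\kappa$ nor $m(U\setminus U_y)$ nor condition \eqref{eq:jstar}. So the same bound holds, uniformly in $g$, for the set of $n\in\cM_\cS(g)$ with $g+n\notin U_y$. For $K\geqslant L$ this set contains all $n\geqslant L$ in $\cM_\cS(g)\setminus\cM_{\cS_K}(g)$. Letting $y\to\infty$ gives \eqref{eq:tail}.

Finally, $\cM_{\cS_K}(g)\cap[K,\infty)$ is periodic with period $K!$ and has density $m(U_{\cS_K})$, which increases to $m(U_\cS)$. Together with \eqref{eq:tail} this yields the uniform convergence of the logarithmic averages. It also shows that $m(U_\cS)\leqslant\dl(\cM_\cS(g))\leqslant\ddelta(\cM_\cS(g))=m(U_\cS)$.
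\end{proof}

\section{Proof of Theorems~\ref{theo:arbitrary} and~\ref{theo:dynamics}}

Implied constants are now absolute. For Theorem~\ref{theo:arbitrary} we may assume that $y$ is large.

First discard all classes whose modulus is divisible by some $p^e>(\log y)^4$ with $e\geqslant2$. The reciprocals of these prime powers add up to $O((\log y)^{-2})$, so the reciprocals of the discarded moduli add up to $O(1/\log y)$. A class modulo $q$ occupies a proportion of at most $2/q$ of an interval of length $N\geqslant y$. Hence both quantities in the theorem change by $O(1/\log y)$.

For each prime $p$ dividing one of the remaining moduli, let $P_p$ be the highest power of $p$ which does so. We regard the remaining classes as subsets of $G:=\prod_p\Z/P_p\Z$, equipped with the uniform distribution. For a set $T$ of these primes let
\begin{equation*}
\wt(T):=\sum_{p\in T}m_p,\qquad\text{where }m_p:=\lceil\log_2P_p\rceil.
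\end{equation*}
We have $P_p\leqslant p(\log y)^4$, and the number $\omega(q)$ of prime divisors of $q\leqslant y$ is $O(\log y/\log\log y)$. So there is an integer $w\asymp\log y$ such that the prime divisors of each remaining modulus form a set of weight at most $w$.

The \emph{degree} of a character of $G$ is the weight of the set of coordinates in which it is non-trivial. A character of degree at most $k$ has period at most $2^k$ on $\Z$. We split the Fourier expansion of a function $F$ as $F^{\leqslant k}+F^{>k}$ according to degree. Call $F$ \emph{sifted} if $1-F$ is the indicator function of a union of sets $\{x:x_p\in A_p\ (p\in T)\}$ with $\wt(T)\leqslant w$. Fixing some of the coordinates of a sifted function gives a sifted function of the others.

We need the following consequence of H{\aa}stad's switching lemma \cite{LMN,Mansour}, see also \cite[Sec.~4.4]{ODonnell}. If $f:\{0,1\}^t\to\{0,1\}$ is given by a DNF formula of width at most $w$, then
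\begin{equation}\label{eq:LMN}
\sum_{\card S>k}\hat f(S)^2\ll e^{-c_0k/w}\qquad(k\geqslant0),
\end{equation}
with an absolute constant $c_0>0$. For other transfers of such bounds to general product spaces see \cite{BOW}.

\begin{lemma}\label{lemma:fourier}
There is an absolute constant $c>0$ with the following property. Let $F$ be sifted, let $\wt(T)\leqslant3w\leqslant k$, and fix the coordinates $x_T=(x_p)_{p\in T}$. Then
\begin{equation*}
\big\|F^{>k}(x_T,\,\cdot\,)\big\|_2\ll3^{\card T}e^{-ck/w}.
\end{equation*}
\end{lemma}
\begin{proof}
We begin with $T=\emptyset$, allowing any $k\geqslant0$. Let $W_i$ be the sum of $|\hat F(\chi)|^2$ over the characters of degree $i$. Substitute for each $x_p$ a sum of $m_p$ independent uniform variables in $\Z/P_p\Z$. This produces a function $\widetilde F$ such that $1-\widetilde F$ is the indicator function of a union of product sets, each involving at most $w$ variables. A character of degree $i$ becomes a character which is non-trivial in exactly $i$ variables.

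Choose two independent uniform arguments $\xi^0,\xi^1$ of $\widetilde F$, and put $f(s):=\widetilde F((\xi_j^{s_j})_j)$ for $0$-$1$-vectors $s$. Then $1-f$ is given by a DNF formula of width at most $w$. Let $s$ be uniform, and let $s'$ arise from $s$ by flipping each bit independently with probability $(1-\tau)/2$, where $0\leqslant\tau\leqslant1$. Computing the mean of $f(s)f(s')$ in two ways gives
\begin{equation*}
\E\sum_S\hat f(S)^2\,\tau^{\card S}=\sum_iW_i\Big(\frac{1+\tau}{2}\Big)^i.
\end{equation*}
At least half of the mass of the coefficients of $(\frac{1+\tau}{2})^i$ lies in degrees $\geqslant i/2$. Comparing coefficients and using \eqref{eq:LMN}, we obtain
\begin{equation}\label{eq:weighted}
\|F^{>k}\|_2^2=\sum_{i>k}W_i\leqslant2\,\E\sum_{\card S>k/2}\hat f(S)^2\ll e^{-c_0k/(2w)}.
\end{equation}

For general $T$, let $E_p$ denote averaging over $x_p$, and write
\begin{equation*}
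F=\sum_{S\subseteq T}F_S,\qquad F_S:=\prod_{p\in S}(1-E_p)\prod_{p\in T\setminus S}E_p\,F.
\end{equation*}
Then $F^{>k}(x_T,\cdot)=\sum_{S\subseteq T}\big(F_S(x_T,\cdot)\big)^{>k-\wt(S)}$, where the truncation on the right refers to the coordinates outside $T$. Each $F_S(x_T,\cdot)$ is a signed sum of $2^{\card S}$ averages of sifted functions. The lemma follows from \eqref{eq:weighted}, because $\wt(S)\leqslant3w$ and $\sum_{S\subseteq T}2^{\card S}=3^{\card T}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:arbitrary}]
Let $A_1,A_2,\dots$ be the indicator functions of the remaining classes, and let $q_1,q_2,\dots$ be their moduli. Put
\begin{equation*}
A:=\sum_jA_j,\qquad F_j:=\prod_{i<j}(1-A_i),\qquad F:=\prod_i(1-A_i)=1-\sum_jA_jF_j.
\end{equation*}
With $k:=\lceil32c^{-1}w\log\log y\rceil$ define the real function
\begin{equation*}
H:=1-\sum_jA_jF_j^{\leqslant k}=F+\sum_jA_jF_j^{>k}.
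\end{equation*}
Where $A=0$ we have $F=H=1$, and elsewhere $F=0$. Hence
\begin{equation}\label{eq:sandwich}
(1-A)H^2\leqslant F\leqslant H^2.
\end{equation}
By the Cauchy--Schwarz inequality, the difference of the two bounds satisfies
\begin{equation*}
AH^2\leqslant A^2\sum_jA_j\,(F_j^{>k})^2=\sum_{i,j,l}A_iA_jA_l\,(F_j^{>k})^2.
\end{equation*}
The product $A_iA_jA_l$ either vanishes or is the indicator function of one class modulo $Q:=\lcm(q_i,q_j,q_l)$. Apply Lemma~\ref{lemma:fourier} to the set $T$ of prime divisors of $Q$. As the moduli are distinct, the mean of $AH^2$ over $G$ is
\begin{equation*}
\ll e^{-2ck/w}\sum_{i,j,l}\frac{9^{\omega(Q)}}{Q}
\leqslant e^{-2ck/w}\prod_{p\leqslant y}\Big(1+9\sum_{e\geqslant1}\frac{(e+1)^3-e^3}{p^e}\Big)
\ll\frac{(\log y)^{63}}{(\log y)^{64}}.
\end{equation*}
So the means of both bounds in \eqref{eq:sandwich} differ from that of $F$ by $O(1/\log y)$.

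Both bounds are linear combinations of characters of degree at most $2k+3w$. There are at most $4^k$ characters of degree at most $k$, and the Fourier coefficients of each $A_j$ have total absolute value $1$. Hence, for either bound, the coefficients have total absolute value at most $(1+y)(1+4^ky)^2$. The sum of a non-trivial character over an interval is bounded by its period. Therefore the average of either bound over $N$ consecutive integers differs from its mean by at most
\begin{equation*}
2^{2k+3w}(1+y)(1+4^ky)^2/N=y^{O(\log\log y)}/N.
\end{equation*}
This is $O(1/\log y)$ if $C$ is large enough, and the theorem follows from \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dynamics}]
The sieve $\cS:=\{(0,b):b\in\cB\}$ is one-dimensional. Let $\varphi_K$ be the coding function of $\cB\cap[1,K]$, and let $\nu_K:=m\circ\varphi_K^{-1}$. For $n\geqslant K$ we have $\eta_g(n)\neq\varphi_K(g)(n)$ exactly when $n\in\cM_\cS(g)\setminus\cM_{\cS_K}(g)$.

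Fix a block and $\varepsilon>0$. By \eqref{eq:tail}, for each large $K$ the logarithmic frequencies of this block up to $X$ in $\eta_g$ and in $\varphi_K(g)$ differ by less than $\varepsilon$, for all $g$ and all sufficiently large $X$. The sequence $\varphi_K(g)$ has period $K!$, and its block frequencies are given by $\nu_K$ for every $g$. Finally $\nu_K\to\nu_\eta$ weakly, because $\varphi_K\to\varphi$ pointwise. This proves the first assertion.

In particular, a block has positive logarithmic frequency in $\eta_g$ if and only if it occurs in $\supp(\nu_\eta)$. For taut $\cB$ this support is $X_\eta$ by \cite[Thm.~2]{Keller}.
\end{proof}

\end{document}
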